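\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question*}{Question}

\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\Oc{{\mathcal O}}
\def\Kb{{\overline K}}
\def\Lb{{\overline L}}
\def\Eb{{\overline E}}
\def\Cb{{\overline C}}
\def\Zb{{\overline Z}}
\def\etab{{\bar\eta}}
\def\red{{\mathrm{red}}}
\def\Spec{{\mathrm{Spec}}}

\title{Rational varieties fibered over varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Iitaka's conjecture predicts that the Kodaira dimension of a fibration is at least the sum of the Kodaira dimensions of its base and its fiber. In positive characteristic it has a strong and a weak form, according to how the fiber is measured. Cascini, Ejiri, Koll\'ar and Zhang disproved the strong form and left the weak form open. We show that the weak form is also false, in every positive characteristic and already for threefolds. In fact it fails on a birational model of every variety of dimension at least three that is not of general type.

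A \textit{fibration} is a morphism $f\colon X\to Y$ of normal projective varieties with $f_*\Oc_X=\Oc_Y$. Its generic fiber $X_\eta$ is normal. Its geometric generic fiber $X_\etab$ is irreducible, but is nonreduced when $f$ is inseparable, and $\kappa(X_\etab)$ denotes the Kodaira dimension of its reduction (Definition~\ref{def:kappa}). The two forms, as posed in \cite[Question 1.2]{CEKZ}, are
\begin{align}
\kappa(X)&\ge \kappa(Y)+\kappa(X_\eta),\tag{strong}\\
\kappa(X)&\ge \kappa(Y)+\kappa(X_\etab).\tag{weak}
\end{align}
Our main result is that a base and a fiber of general type impose no condition at all on the birational type of $X$:

\begin{thmA}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $n>m\ge 2$. Every $n$-dimensional variety over $k$ is birational to the total space of a fibration $f\colon X\to Y$ such that $Y$ is smooth of dimension $m$, $\omega_Y$ is very ample, and
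\[
\kappa(X_\eta)=\kappa(X_\etab)=n-m.
\]
\end{thmA}

Over $\mathbb C$, subadditivity holds as soon as either the base \cite{Viehweg} or the fiber \cite{Kollar} is of general type. In positive characteristic, Chen and Zhang \cite{CZ} proved the weak form for separable fibrations of relative dimension one between smooth varieties. For threefolds over a curve with smooth geometric generic fiber and $p>5$, subadditivity is due to Birkar, Chen and Zhang \cite{BCZ} over $\overline{\FF}_p$ and to Ejiri and Zhang \cite{EZ} in general. Over a base of general type, Patakfalvi \cite{Patakfalvi} proved it under a condition on the Hasse--Witt matrix of the fiber. Zhang \cite{Zhang} proved it for smooth threefolds with $p>5$ when $K_X$ is relatively big and the base is of general type and not uniruled. The counterexamples to the strong form in \cite{CEKZ} are fiber products of surfaces. They occur in dimension four when $p=2$, and for odd $p$ the bound obtained on their dimension is $2p-1$. Their geometric generic fibers are rational, so they satisfy the weak form.

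The bases in Theorem A are the Fermat hypersurfaces
\[
Y_{m,q}=\bigl(y_0^{q+1}+\cdots+y_{m+1}^{q+1}=0\bigr)\subset \PP^{m+1},
\]
where $q>1$ is a power of $p$. They have very ample canonical bundle for $q\ge m+2$, and they are unirational for $m\ge2$ \cite{Shioda,Shimada}. Unirationality alone does not produce a fibration. The Stein factorization of a dominant map $\PP^N\dashrightarrow Y$ replaces $Y$ by a finite cover, and that cover may well be rational. The main point is that for $Y_{m,q}$ this can be avoided at the cost of one extra variable.

\begin{thmB}
For $m\ge 2$, the function field of $Y_{m,q}$ embeds over $k$ in the rational function field $k(t_0,\dots,t_m)$ as a relatively algebraically closed subfield.
\end{thmB}

\noindent The embedding comes from the tangent hyperplane sections of $Y_{m,q}$, which are rational. Differential forms show that it has the required property. A function that acquires a $p$-th root has differential vanishing along all the sections that we use, and their tangent spaces at a general point are not confined to a hyperplane.

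We also obtain counterexamples between smooth varieties:

\begin{corC}
For every $p>0$ and all $n>m\ge2$, there is a fibration $f\colon X\to Y$ of smooth projective varieties over $k$, of dimensions $n$ and $m$, with
\[
\kappa(X)=-\infty,\qquad \kappa(Y)=m,\qquad \kappa(X_\eta)=\kappa(X_\etab)=n-m.
\]
The reduction of $X_\etab$ has a smooth projective model. When $n=3$, the variety $X$ can be taken to be rational.
\end{corC}

\noindent Both forms hold for surfaces (see \cite{CZ}), so three is the least possible dimension. The corollary also shows that Zhang's theorem needs its hypothesis that the base is not uniruled, however large $p$ is. Theorem A does not extend to $m=1$. A fibration onto a curve is separable, so a rational variety has none onto a curve of positive genus.

All of our fibrations are inseparable, a phenomenon that goes back to Mac Lane \cite{MacLane} (see also \cite{Schroeer}). For threefolds over surfaces this is forced by \cite{CZ}. We make no claim about the weak form under the extra hypothesis that $X_\etab$ is reduced. Our bases are uniruled, so we also leave open the following case, singled out in \cite{CEKZ}:

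\begin{question*}
Does subadditivity hold for every fibration whose base is not uniruled?
\end{question*}

\noindent\textbf{Outline and conventions:} In \S1 we give criteria for a rational map to define a fibration and for its fibers to be of general type. In \S2 we study hyperplane sections of the Fermat hypersurfaces. In \S3 we prove Theorem B, and deduce Theorem A and Corollary C from it.

The field $k$ is always algebraically closed of characteristic $p>0$. Varieties are integral, separated and of finite type over a field, which is $k$ unless we say otherwise.

\section{Fibrations and function fields}

This section collects three general lemmas. They are variants of standard facts, and we prove them because our fibers live over imperfect fields. We use the definition of Kodaira dimension from \cite[Definition 1.3]{CEKZ}, which does not require resolution of singularities.

\begin{definition}\label{def:kappa}
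Let $T$ be an irreducible proper scheme over a field. Then $\kappa(T)$ is the minimum of the Iitaka dimensions $\kappa(T',K_{T'})$, taken over all normal projective birational models $T'$ of $T_\red$. Here $K_{T'}$ is a Weil divisor corresponding to the dualizing sheaf.
\end{definition}

\noindent For smooth projective varieties this is the usual Kodaira dimension.

\begin{lemma}\label{lem:cover}
Let $Z$ be a regular projective variety over a field $F$, with $\omega_Z$ ample. Let $T$ be a projective $F$-variety whose function field is a finite separable extension of $F(Z)$. Then $\kappa(T)=\dim Z$.
\end{lemma}

\begin{proof}
Let $T'$ be a normal projective model of $T$. The map $T'\dashrightarrow Z$ restricts to a morphism $\phi\colon U\to Z$ on a regular open set whose complement has codimension at least two. Embed $U$ over $Z$ as a closed subscheme of an open set $P\subset\PP^N_Z$, with ideal sheaf $J$. As $U$ and $P$ are regular, $J/J^2$ is locally free of rank $N$. Adjunction gives
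\[
\omega_U\cong \phi^*\omega_Z\otimes\det(\Omega_{P/Z}|_U)\otimes\det(J/J^2)^{-1}.
\]
The map $J/J^2\to\Omega_{P/Z}|_U$ has cokernel $\Omega_{U/Z}$, which is generically zero by separability. Its determinant therefore defines an injection $\phi^*\omega_Z\hookrightarrow\omega_U$. So for all $a>0$,
\[
H^0(Z,\omega_Z^{\otimes a})\hookrightarrow H^0(U,\omega_U^{\otimes a})=H^0(T',aK_{T'}).
\]
For large $a$ the ratios of these sections generate $F(Z)$. Hence $\kappa(T',K_{T'})=\dim Z$.
\end{proof}

A surjective morphism $X\to Y$ of normal projective varieties is a fibration exactly when $k(Y)$ is algebraically closed in $k(X)$. We will check this in two parts.

\begin{lemma}\label{lem:closed}
Let $K\subset L$ be finitely generated fields over $k$. Consider the conditions:
\begin{enumerate}
\item[(a)] $\Spec(L\otimes_K\Kb)$ is a single point;
\item[(b)] if $g\in K$ and $dg=0$ in $\Omega_{L/k}$, then $dg=0$ in $\Omega_{K/k}$.
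\end{enumerate}
Then $K$ is algebraically closed in $L$ if and only if both hold. If \textup{(b)} holds for $L$, then it holds for every finitely generated separable extension of $L$.
\end{lemma}

\begin{proof}
Condition (a) says that every element of $L$ that is separable algebraic over $K$ lies in $K$. Since $k$ is perfect, the kernel of $d$ is the subfield of $p$-th powers, so (b) says that $K\cap L^p=K^p$. Both conditions are clearly necessary. Conversely, let $g\in L$ be algebraic over $K$. Some $g^{p^e}$ is separable over $K$, and lies in $K$ by (a). Applying (b) $e$ times gives $g\in K$.

The last assertion holds because $M\otimes_L\Omega_{L/k}\to\Omega_{M/k}$ is injective when $M/L$ is separable.
\end{proof}

When (a) holds, we write
\[
\Lb:=(L\otimes_K\Kb)_\red.
\]
This is a field. If $K\subset L$ comes from a morphism $X\to Y$, it is the function field of $(X_\etab)_\red$.

The last lemma lets us keep condition (a) when passing to a cover. Its proof follows the classical proof of Bertini's irreducibility theorem.

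\begin{lemma}\label{lem:bertini}
Work over any algebraically closed field. Let $\pi\colon V\to\AA^n$ be an \'etale morphism from a variety, and let $\Phi\subset\AA^n$ be a smooth locally closed subvariety of positive dimension. Then $\pi^{-1}(g\Phi)$ is nonempty and irreducible for all $g$ in a dense open subset of the group $G$ of affine transformations of $\AA^n$.
\end{lemma}

\begin{proof}
Fix a closed point $z_0\in\Phi$, and set
\begin{align*}
G'&=\{(g,v_0)\in G\times V : gz_0=\pi(v_0)\},\\
T&=\{(g,v_0,z,v)\in G'\times\Phi\times V : gz=\pi(v)\}.
\end{align*}
Sending $g$ to its linear part $A$ identifies $G'$ with $\mathrm{GL}_n\times V$, so $G'$ is irreducible. The scheme $T$ is \'etale over $G'\times\Phi$. Therefore $T\to G'$ is smooth, and the open set $T^\circ=(z\ne z_0)$ is dense in $T$.

Over $(\Phi\setminus\{z_0\})\times V\times V$, the matrices $A$ satisfying
\[
A(z-z_0)=\pi(v)-\pi(v_0)
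\]
form a bundle of affine spaces, and $T^\circ$ is the open subset where $A$ is invertible. So $T$ is irreducible. The map $T\to G'$ has the section $(z,v)=(z_0,v_0)$. Its generic fiber is thus smooth and irreducible with a rational point, and hence geometrically irreducible. By \cite[9.7.7]{EGA}, the fibers over a dense open subset of $G'$ are irreducible. The fiber over $(g,v_0)$ is $\pi^{-1}(g\Phi)$, and $G'\to G$ is \'etale, hence open.
\end{proof}

\section{Fermat hypersurfaces and their hyperplane sections}

In this section we build a family of rational hyperplane sections of $Y=Y_{m,q}$, $m\ge 2$, and identify the members that pass through the generic point of $Y$. The first two lemmas are the classical reasons for the unirationality of $Y$; see \cite{Shioda,Shimada,Cheng}. We prove them in the form that we need.

For a vector $u$ write $u^{(q)}=(u_i^q)$, and similarly for other powers and roots of Frobenius. Set
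\[
\beta(u,v)=u^{(q)}\cdot v=\sum_{i=0}^{m+1}u_i^qv_i.
\]
Then $Y=(\beta(y,y)=0)$ is smooth with $\omega_Y=\Oc_Y(q-m-1)$. Its tangent hyperplane at a point $x$ is the projectivization of
\[
H_x=\{v:\beta(x,v)=0\}.
\]

\begin{lemma}\label{lem:section}
Let $F\supset k$ be a field, and let $x\in Y(F)$ be a point that lies on no line of $\PP^{m+1}$ defined over $\FF_{q^2}$. Then the scheme $Y_x=Y_F\cap\PP(H_x)$ is geometrically integral and is rational over $F$.
\end{lemma}

\begin{proof}
Write $H_x=Fx\oplus W$, so that $\dim W=m$. For $w\in W$ we have $\beta(x,x)=\beta(x,w)=0$. So the equation of $Y_x$ at the point $ax+w$ is
\begin{equation}\label{eq:monoid}
a\,\beta(w,x)+\beta(w,w)=0.
\end{equation}
This is linear in $a$. It suffices to show that $\beta(w,x)$ is nonzero and has no common factor with $\beta(w,w)$ over $\overline F$. Indeed, \eqref{eq:monoid} is then absolutely irreducible, and the projection $Y_x\dashrightarrow\PP(W)$ is birational.

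Over $\overline F$ we have $\beta(w,x)=\ell(w)^q$, where $\ell(v)=x^{(1/q)}\cdot v$. Note that $\ell(x)=0$. If $\ell|_W=0$, then $\ell$ vanishes on $H_x$, so $x^{(1/q)}$ is proportional to $x^{(q)}$. Then $x$ is defined over $\FF_{q^2}$, contrary to the hypothesis.

Suppose next that $\ell(w)$ divides $\beta(w,w)$. By \eqref{eq:monoid}, $\beta(v,v)$ vanishes on the $m$-dimensional space $\Lambda=\overline Fx\oplus\ker(\ell|_W)$. Expanding $\beta(au+v,au+v)$ in powers of $a$ shows that $\beta(u,v)=0$ for all $u,v\in\Lambda$. In other words, $\Lambda^{(q)}$ is orthogonal to $\Lambda$ for the dot product. This forces $2m\le m+2$, so $m=2$ and $\Lambda=(\Lambda^{(q)})^\perp$. Applying Frobenius, $\Lambda^{(q^2)}$ is also orthogonal to $\Lambda^{(q)}$, so $\Lambda^{(q^2)}=\Lambda$. Thus $\PP(\Lambda)$ is a line through $x$ defined over $\FF_{q^2}$, which is again a contradiction.
\end{proof}

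We let the point of tangency move on the Fermat surface
\[
S=Y\cap(y_i=0\text{ for all } i\ge4)\cong Y_{2,q}.
\]
When $m=2$ this is $Y$ itself.

\begin{lemma}[Shioda]\label{lem:shioda}
There is a finite purely inseparable extension $R$ of $k(S)$ with $R\cong k(s,t)$.
\end{lemma}

\begin{proof}
All nondegenerate Hermitian forms of rank four over $\FF_{q^2}$ are equivalent. So after a linear change of coordinates $S$ has the equation
\[
x_0^qx_1+x_1^qx_0+x_2^qx_3+x_3^qx_2=0.
\]
At the generic point $(1,z,a,b)$ this reads $z+z^q+a^qb+ab^q=0$. Let $R=k(S)(s)$ with $s^q=a$, and put $t=z+sb$. The equation becomes
\[
t^q+t+(s^{q^2}-s)\,b=0.
\]
Hence $a$, $b$ and $z$ all lie in $k(s,t)$.
\end{proof}

Now consider the incidence divisor
\[
I=\{(x,y)\in S\times Y:\beta(x,y)=0\},
\]
and set $K=k(Y)$.

\begin{proposition}\label{prop:incidence}\
\begin{enumerate}
\item $I$ is irreducible. The generic fiber of $I\to S$ is geometrically integral and rational over $k(S)$.
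\item The reduction of the geometric generic fiber of $I\to Y$ is an integral plane curve $\Gamma\subset S_\Kb$ of degree $q+1$. In particular, $\Gamma$ is not a line.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), every component of $I$ has dimension $m+1$, and every fiber of $I\to S$ has dimension $m-1$. So every component dominates $S$. The generic point of $S$ lies on no line defined over $k$, so Lemma~\ref{lem:section} applies to the generic fiber.

For (2), let $y\in Y(\Kb)$ be the geometric generic point. The equation $\beta(x,y)=0$ on $S_\Kb\subset\PP^3_\Kb$ is the $q$-th power of the equation of the plane
\[
\Pi=\bigl(y_0^{1/q}x_0+\cdots+y_3^{1/q}x_3=0\bigr).
\]
We must show that $S_\Kb\cap\Pi$ is integral. If $m\ge3$, the ratios of $y_1,y_2,y_3$ to $y_0$ are algebraically independent over $k$, and so are their $q$-th roots. Then $\Pi$ is a generic plane, and $S_\Kb\cap\Pi$ is a smooth plane curve. If $m=2$, then $\Pi=\PP(H_{y'})$ for the point $y'=y^{(1/q^2)}$ of $Y$. This point also lies over the generic point of $Y$, so Lemma~\ref{lem:section} applies.
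\end{proof}

\section{Constructing the fibrations}

We first show that the family from \S2 gives a fibration of a rational variety over $Y$. We then modify it so that the fibers are of general type, and finally we transfer it to an arbitrary variety. We keep the notation $Y=Y_{m,q}$ and $K=k(Y)$.

\begin{proof}[Proof of Theorem B]
Let $R$ be as in Lemma~\ref{lem:shioda}, and let $x\in S(R)$ be the generic point of $S$. Let $L$ be the function field of the $R$-variety $Y_x$, and let $y\in Y_x(L)$ be its generic point. By Lemmas~\ref{lem:section} and~\ref{lem:shioda}, $L$ is purely transcendental over $k$, of transcendence degree $2+(m-1)=m+1$.

By Proposition~\ref{prop:incidence}, the pair $(x,y)$ lies over the generic point of $I$, and we have inclusions
\[
K\subset k(I_\red)\subset L.
\]
The second extension is purely inseparable. So Proposition~\ref{prop:incidence}(2) shows that $K\subset L$ satisfies condition (a) of Lemma~\ref{lem:closed}, and that $x\in\Gamma(\Lb)$ lies over the generic point of $\Gamma$.

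It remains to check (b). Normalize $y$ so that $y_0=1$; its coordinates then lie in $K$. Let $g\in K$ satisfy $dg=0$ in $\Omega_{L/k}$. Write $g=G(y)$, where $G$ is a homogeneous rational function of degree zero over $k$ that is regular at $y$. Let $c\in K^{m+2}$ be the gradient of $G$ at $y$. Then
\[
dg=\sum c_i\,dy_i\qquad\text{and}\qquad c\cdot y=0.
\]
The scheme $Y_x$ is cut out by $\beta(y,y)=\beta(x,y)=0$. So every vector $v\in H_x\cap H_y\subset L^{m+2}$ with $v_0=0$ defines an $R$-derivation of $L$ sending $y_i$ to $v_i$. This derivation kills $g$, which means that $c\cdot v=0$. These vectors together with $y$ span $H_x\cap H_y$. It follows that
\begin{equation}\label{eq:span}
c\in L\,x^{(q)}+L\,y^{(q)}.
\end{equation}

Suppose that $c$ is not a multiple of $y^{(q)}$. Then \eqref{eq:span} places $x^{(q)}$ in the span of $c$ and $y^{(q)}$, which is cut out by $m$ independent linear equations over $K$. Taking $q$-th roots, $x$ satisfies $m$ independent linear equations over $\Kb$. Hence $\Gamma$ is contained in a line of $\PP^{m+1}_\Kb$, contradicting Proposition~\ref{prop:incidence}(2).

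So $c$ is a multiple of $y^{(q)}$. Then $dg$ is a multiple of $\sum y_i^q\,dy_i$, which is zero in $\Omega_{K/k}$. This proves (b), and $K$ is algebraically closed in $L$ by Lemma~\ref{lem:closed}.
\end{proof}

\begin{example}
For $m=2$ the resulting map $\AA^3\dashrightarrow Y$ is easy to write down in the coordinates of Lemma~\ref{lem:shioda}. Put $a=s^q$ and $b=-(t^q+t)/(s^{q^2}-s)$, and let
\[
x=(1,\;t-sb,\;a,\;b),\qquad w=(0,\;-a^qu-b^q,\;1,\;u).
\]
Solving \eqref{eq:monoid} gives
\[
(s,t,u)\longmapsto \bigl((a-a^{q^2})u^q+b-b^{q^2}\bigr)\,w-(u+u^q)\,x.
\]
\end{example}

In this example the reduced geometric fibers are rational curves, so it does not yet violate the weak form. The next step raises the Kodaira dimension of the fibers while keeping the total space rational.

\begin{proposition}\label{prop:fibers}
Let $n>m$. There is an embedding of $K$ in a purely transcendental extension $E$ of $k$, of transcendence degree $n$, such that:
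\begin{enumerate}
\item $K$ is algebraically closed in $E$;
\item $E$ is the function field of a regular projective $K$-variety $Z$ with $\omega_Z$ ample;
\item $\Eb$ is the function field of a smooth projective $\Kb$-variety $\Zb$ with $\omega_\Zb$ ample.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K\subset L=k(t_0,\dots,t_m)$ be as in Theorem B. Let $C$ be the regular projective curve over $K$ with function field $L$, and let $\Cb$ be the smooth projective curve over $\Kb$ with function field $\Lb$.

We start by choosing a coordinate. The $t_i$ generate $\Lb$ over $\Kb$, so after reordering we may assume that $dt_1\neq0$ in $\Omega_{\Lb/\Kb}$. Set $\lambda=t_0+t_1^N$, with $N$ large and prime to $p$. Then $L=k(\lambda,t_1,\dots,t_m)$, and $\lambda\colon\Cb\to\PP^1_\Kb$ is separable of degree at least three. The map $\lambda\colon C\to\PP^1_K$ also has degree at least three, because $[L:K(\lambda)]\ge[\Lb:\Kb(\lambda)]$. As $H^0(C,\Oc_C)=K$, we have $\deg\omega_C\ge-2$, and likewise $\deg\omega_\Cb\ge -2$. So
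\begin{equation}\label{eq:ample}
\omega_C\otimes\lambda^*\Oc(1)\quad\text{and}\quad\omega_\Cb\otimes\lambda^*\Oc(1)\quad\text{are ample.}
\end{equation}

We claim that for all but finitely many $c\in k$, the function $\lambda-c$ has only simple zeros on both $C$ and $\Cb$. On $\Cb$ this follows from separability. The curve $C$ is birational to the generic fiber of $\Spec\,k[\lambda,t_1,\dots,t_m]\dashrightarrow Y$. So at all but finitely many closed points, its local ring is a localization of this polynomial ring. At these points the prime element $\lambda-c$ is a unit or a uniformizer. Each remaining point is a zero of $\lambda-c$ for at most one $c$. This proves the claim.

Set $r=n-m-1$. Choose distinct constants $c_0,\dots,c_{r+1}\in k$ as in the claim, and an integer $d\ge r+3$ prime to $p$. Define divisors
\[
Z\subset C\times_K\PP^{r+1}_K\qquad\text{and}\qquad \Zb=Z\times_C\Cb\subset\Cb\times_\Kb\PP^{r+1}_\Kb
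\]
of class $\lambda^*\Oc(1)\boxtimes\Oc(d)$ by the equation
\begin{equation}\label{eq:pencil}
\sum_{i=0}^{r+1}(\lambda-c_i)\,u_i^d=0.
\end{equation}
Near a pole of $\lambda$ we divide this equation by $\lambda$.

We check that $Z$ is regular and integral with $\omega_Z$ ample; the same argument applies to $\Zb$. At each point of $C$, at most one coefficient in \eqref{eq:pencil} vanishes. So $Z\to C$ is smooth, except at the $i$-th coordinate point over a zero of $\lambda-c_i$. At such a point the local equation is congruent to the uniformizer $\lambda-c_i$ of $C$, modulo the square of the maximal ideal. Hence $Z$ is regular. Neither $\lambda^*\Oc(-1)$ nor $\Oc(-d)$ has sections, so the K\"unneth formula gives $H^1(\Oc(-Z))=0$. Thus $Z$ is connected, and so integral. By adjunction,
\[
\omega_Z\cong\Bigl(\bigl(\omega_C\otimes\lambda^*\Oc(1)\bigr)\boxtimes\Oc(d-r-2)\Bigr)\Big|_Z,
\]
which is ample by \eqref{eq:ample}.

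Let $E$ be the function field of $Z$. It has transcendence degree $m+1+r=n$ over $k$. The form $\sum u_i^d$ does not vanish identically on $Z$. Otherwise $\sum c_iu_i^d$ would vanish too, and $Z$ would have codimension at least two. Setting $u_0=1$, we can therefore solve \eqref{eq:pencil} for $\lambda$, which gives
\[
E=k(t_1,\dots,t_m,u_1,\dots,u_{r+1}).
\]
There are $n$ generators, so $E$ is purely transcendental over $k$. This proves (2).

The map $\Cb\to C_\Kb$ is surjective, and it is a closed immersion over a dense open set. By base change the same holds for $\Zb\to Z_\Kb$. So $Z_\Kb$ is irreducible and its reduction is birational to $\Zb$. This gives condition (a) of Lemma~\ref{lem:closed} for $K\subset E$, and proves (3). Finally, $E/L$ is separable since $Z\to C$ is generically smooth. Condition (b) therefore passes from $L$ to $E$, which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem A]
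Choose $q\ge m+2$, so that $\omega_Y$ is very ample. Let $W$ be an $n$-dimensional variety, which we may assume is projective, and set $M=k(W)$. A separating transcendence basis of $M$ gives an \'etale morphism $\pi\colon V\to\AA^n$ from a dense open set $V\subset W$.

Identify $k(\AA^n)$ with the field $E$ of Proposition~\ref{prop:fibers}. The inclusion $K\subset E$ defines a morphism from an open subset of $\AA^n$ to $Y$. Let $\Phi\subset\AA^n_\Kb$ be the smooth locus of the reduction of its geometric generic fiber. This is a variety of dimension $n-m>0$ with function field $\Eb$.

Apply Lemma~\ref{lem:bertini} over $\Kb$. Since $k$ is infinite, the affine transformations defined over $k$ are dense in those over $\Kb$. So after composing $\pi$ with one of them, we may assume that $\pi_\Kb^{-1}(\Phi)$ is irreducible.

Now $\pi$ makes $M$ a finite separable extension of $E$. The generic fiber of the \'etale map $\pi_\Kb^{-1}(\Phi)\to\Phi$ is the spectrum of
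\[
M\otimes_E\Eb=(M\otimes_K\Kb)_\red.
\]
By irreducibility this ring is a field. Thus $K\subset M$ satisfies condition (a) of Lemma~\ref{lem:closed}, and $\overline M$ is a finite separable extension of $\Eb$. Condition (b) passes from $E$ to $M$. So $K$ is algebraically closed in $M$.

Let $X$ be the normalization of the closure of the graph of $W\dashrightarrow Y$. Then $X$ is birational to $W$, and $f\colon X\to Y$ is a fibration. The function fields of $X_\eta$ and $(X_\etab)_\red$ are $M$ and $\overline M$. Lemma~\ref{lem:cover}, applied to $Z$ and to $\Zb$, gives
\[
\kappa(X_\eta)=\kappa(X_\etab)=n-m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary C]
Apply Theorem A to $\PP^3$ with a two-dimensional base. Every projective threefold over $k$ has a projective resolution of singularities \cite{CP1,CP2}. So we obtain a fibration $f'\colon X'\to Y'$ from a smooth projective rational threefold to a smooth surface with ample canonical bundle. Its generic fiber is a regular curve with ample dualizing sheaf. The reduction of its geometric generic fiber has geometric genus at least two. This is the case $n=3$.

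In general, let $B$ and $D$ be products of $m-2$ and $n-m-1$ smooth projective curves of genus two, respectively. Then $f'$ induces a fibration
\[
X=X'\times B\times D\longrightarrow Y=Y'\times B.
\]
All plurigenera of $X$ vanish, as those of $X'$ do, and $\omega_Y$ is ample. Up to extension of scalars, $X_\eta$ is the product of $D$ with the generic fiber of $f'$. So it has ample dualizing sheaf, and it is regular because $X$ is smooth. The reduction of $X_\etab$ is birational to the product of $D$ with a smooth curve of genus at least two. By Lemma~\ref{lem:cover}, both fibers have Kodaira dimension $n-m$.
\end{proof}

\end{document}
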